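\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\cF}{{\mathcal F}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact worst-case ruin probabilities for given mean and variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schmitter's problem of maximizing the ruin probability over all claim distributions with given mean and variance. His conjecture that two atoms suffice is known to fail in general. We prove it for unbounded claims whenever the initial capital exceeds an explicit threshold, and express the maximum through the scale function of a risk process with deterministic jumps. We then maximize over all L\'evy processes with mean $-\delta$ and variance $2\delta m$. For capital $u>9m$ the worst process is Poisson with drift, and the maximum has a closed form. For every $u$ the ruin probability is at most $m/(2u)$. This halves the bound that follows from Kingman's inequality, and the constant is best possible.
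\end{abstract}

\section{Introduction}
Consider an insurance portfolio with premium rate $1$, in which claims $C_1,C_2,\ldots$ with distribution $F$ arrive according to a Poisson process $N_t$ of rate $\lambda$. The probability of ruin with initial capital $u$ is
\[
\psi(u)=\p(M>u),\qquad M=\sup_{t\geq0}X_t,\qquad X_t=\sum_{i=1}^{N_t}C_i-t.
\]
Suppose that the claims lie in $[0,b]$, where $b=\infty$ is allowed, and that only their mean $\mu$ and variance $\sigma^2$ are known. We assume $\rho=\lambda\mu<1$ and $0<\sigma^2<\mu(b-\mu)$, and write $\cF_b$ for the class of such distributions. The data determine the quantity
\begin{equation}\label{eq:m}
m=\frac{\operatorname{Var}X_1}{2|\e X_1|}=\frac{\lambda(\mu^2+\sigma^2)}{2(1-\rho)},
\end{equation}
which equals $\e M$, but they do not determine $\psi(u)$.

In 1990 Schmitter asked for the largest value of $\psi(u)$ over $\cF_b$, and conjectured that it is attained by a two-point distribution, see~\cite{BGT}. Kaas~\cite{kaas} found a counterexample. He also observed that the two-point law with the smallest adjustment coefficient, which is the natural candidate for fixed $b$ and $u\to\infty$, gives a wrong answer when $b$ is large. De Vylder, Goovaerts and Marceau developed a numerical solution~\cite{DM,DGM1} and studied two-point solutions for fixed $b$ and large $u$~\cite{DGM2}. For unbounded claims no adjustment coefficient is available, and to our knowledge the conjecture has remained undecided there even for large $u$.

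The same question can be asked when only the mean and the variance of $X_1$ are known, so that $X$ is an arbitrary L\'evy process, or a random walk. Kingman's inequality $\e M\leq m$, see~\cite{kingman}, then yields
\begin{equation}\label{eq:markov}
\p(M\geq u)\leq m/u.
\end{equation}
A standard restart argument improves this to $m/(m+u)$, and the martingale inequality of Dubins and Savage~\cite{DS} gives $2m/(2m+u)$; see also~\cite[Sec.~6.1]{hajek}. The worst case for the \emph{mean} of $M$ has been studied at length in queueing theory, see~\cite{CW,MAD,worst}. We are not aware of a sharp result for its tail.

We use a series expansion from Albrecher, Asadi and Ivanovs~\cite{AAI}. They turn the boundary problem of Wald's sequential test into an exit problem for a risk process with deterministic claims, and obtain its scale function by expanding in the number of jumps. Here such processes appear as the extremal ones, and the exit identity supplies the concavity that singles them out.

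After collecting the formulas for scale functions (Section~\ref{sec:scale}), we prove Schmitter's conjecture for $u\geq\mu+8m$ and $b\geq u+2m$, which includes $b=\infty$ (Section~\ref{sec:schmitter}). Section~\ref{sec:ladder} rewrites the maximum of a general random walk in continuous time. In Section~\ref{sec:exact} this leads to the exact worst case over all L\'evy processes for $u>9m$. Section~\ref{sec:all} shows that~\eqref{eq:markov} can be halved for every $u$, and no further. Section~\ref{sec:num} gives numerical values. We do not identify the extremal laws outside the stated ranges; in both problems some restriction on the parameters is necessary for our answers to hold.

\section{Ruin probabilities and scale functions}\label{sec:scale}
The scale function $W$ of the surplus process $-X$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{eq:transform}
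\int_0^\infty e^{-sx}W(x)\D x=\frac1{s-\lambda+\lambda\hat F(s)},\qquad \hat F(s)=\e e^{-sC_1}.
\end{equation}
Starting from $x\geq0$, the surplus reaches $x+h$ before ruin with probability $W(x)/W(x+h)$, and
\begin{equation}\label{eq:psiW}
\p(M\leq x)=(1-\rho)W(x),
\end{equation}
see~\cite[Thm.~8.1]{kyprianou}. The only atom of $M$ is at $0$.

Suppose that $F$ has two atoms $a<d$ and that $p$ is the mass at $a$. As in~\cite[Thm.~2]{AAI}, we expand~\eqref{eq:transform} into $\sum_k(-\lambda\hat F(s))^k(s-\lambda)^{-k-1}$ and invert term by term. Terms containing $e^{-sd}$ do not contribute below $d$, so that
\begin{equation}\label{eq:W2}
W(x)=\sum_{k\geq0:\,ka\leq x}\frac{(-\lambda p(x-ka))^k}{k!}e^{\lambda(x-ka)},\qquad 0\leq x<d.
\end{equation}
In particular, if all claims have the same size $d\geq u$, then
\begin{equation}\label{eq:det}
\psi(u)=1-(1-\rho)e^{\rho u/d},\qquad m=\frac{\rho d}{2(1-\rho)}.
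\end{equation}
For $x\geq0$ define
\begin{equation}\label{eq:Psi}
\Psi(x)=1-\frac{1-z}{1+z}\,e^{z},\qquad\text{where }z\in[0,1)\text{ solves }\frac{2z}{1-z^2}=x.
\end{equation}

\begin{prop}\label{prop:det}
For fixed $m,u>0$, the largest value of~\eqref{eq:det} over $d\geq u$ and $\rho\in(0,1)$ is $\Psi(m/u)$. It is attained at $d=2u/(1+z)$ and $\rho=2z/(1+z)$. Moreover, $z\leq x/2$ and $\Psi'(x)=e^z(1-z)^2/2$.
\end{prop}
\begin{proof}
Put $x=m/u$ and $\theta=u/d\in(0,1]$, so that $\rho=2x\theta/(1+2x\theta)$. The derivative of $\log(1-\rho)+\rho\theta$ with respect to $\theta$ is $\rho(2-\rho-1/\theta)$. Since $\theta(2-\rho)=\theta+\theta/(1+2x\theta)$ increases from $0$ to a value above $1$, the minimum is attained where $\theta(2-\rho)=1$. With $z=\rho\theta$ this reads $\theta=(1+z)/2$, $\rho=2z/(1+z)$ and $x=2z/(1-z^2)$. Finally, $\D\Psi/\D z=e^z(1+z^2)/(1+z)^2$ and $\D x/\D z=2(1+z^2)/(1-z^2)^2$.
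\end{proof}

\section{Identification of the worst claim distribution}\label{sec:schmitter}
For a given $F$, let $S$ be the sum of two independent copies of $M$, and put
\[
V(y)=\e(y-S)^+=(1-\rho)^2(W*W)(y).
\]
For $y>0$ the derivative $V'(y)=\p(S\leq y)$ is continuous and positive. The function $V$ describes the first variation of $\psi(u)$. Directional derivatives also underlie the numerical method of~\cite{DM}.

\begin{prop}\label{prop:kkt}
If $F$ maximizes $\psi(u)$ over $\cF_b$, then there is a polynomial $q$ of degree at most two such that $q(x)\geq V(u-x)$ for $x\in[0,b]$, with equality on the support of $F$.
\end{prop}
\begin{proof}
Take $G\in\cF_b$ and let $W_\varepsilon$ be the scale function for $(1-\varepsilon)F+\varepsilon G$. Comparing the transforms~\eqref{eq:transform} gives
\[
W_\varepsilon(y)-W(y)=-\varepsilon\lambda\int(W*W_\varepsilon)(y-x)\,(G-F)(\D x).
\]
All these scale functions are bounded by $1/(1-\rho)$, so $W_\varepsilon\to W$ uniformly on $[0,u]$. By~\eqref{eq:psiW} we have $W_\varepsilon(u)\geq W(u)$. Hence $F$ maximizes the linear functional $\int V(u-x)G(\D x)$ over $G\in\cF_b$.

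The supremum of this functional over laws on $[0,b]$ with moments $(p_1,p_2)$ is a bounded concave function of $(p_1,p_2)$. The point $(\mu,\mu^2+\sigma^2)$ is interior to its domain, so there is a supporting affine function $q_0+q_1p_1+q_2p_2$ at this point. Put $q(x)=q_0+q_1x+q_2x^2$. Point masses give the inequality, and integration against $F$ gives the equality.
\end{proof}

The two-sided exit identity restricts the shape of $V$.

\begin{prop}\label{prop:logconcave}
The function $y\mapsto\p(S\leq y)$ is log-concave on $[0,\infty)$.
\end{prop}
\begin{proof}
The probability $W(x)/W(x+h)$ of gaining $h$ before ruin is nondecreasing in the capital $x$, so $W$ is log-concave. Consequently $\varphi(t)=\inf\{x\geq0:-\log\p(M\leq x)\leq t\}$ is convex on $(0,\infty)$. If $E_1,E_2$ are independent standard exponential variables, then $S$ is distributed as $\varphi(E_1)+\varphi(E_2)$. The set $\{(t_1,t_2,y):\varphi(t_1)+\varphi(t_2)\leq y\}$ is convex, and marginals of log-concave functions are log-concave~\cite{prekopa}.
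\end{proof}
The second half of this proof is the classical closure of monotone hazard rates under convolution~\cite{BMP}. Combining the two propositions, we arrive at our first main result.

\begin{theorem}\label{thm:schmitter}
Let $u\geq\mu+8m$ and $u+2m\leq b\leq\infty$. Then $\psi(u)$ attains its maximum over $\cF_b$. Every maximizer has exactly two atoms $a$ and $d$, and they satisfy $a<\mu$ and $u<d\leq\max(2u,\mu+\sigma^2/\mu)$. Therefore
\[
\max_{F\in\cF_b}\psi(u)=1-(1-\rho)\min_a\sum_{k\geq0:\,ka\leq u}\frac{(-\lambda p(u-ka))^k}{k!}e^{\lambda(u-ka)},
\]
where $d=\mu+\sigma^2/(\mu-a)$, $p=(d-\mu)/(d-a)$, and the minimum is over those $a\in[0,\mu)$ for which $u<d\leq b$.
\end{theorem}
\begin{proof}
Let $F$ be a maximizer, let $q$ be as in Proposition~\ref{prop:kkt}, and let $a<\mu$ be the smallest point of the support of $F$. Put
\[
y=u-a>8m,\qquad A=\e(S\,|\,S\leq y)\leq2m,\qquad v=A/y\in(0,1/4].
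\]
Then $V(y)=V'(y)(y-A)$. Define $t>0$ by $(1-e^{-t})/t=1-v$. The functions $V'(y-x)$ and $V'(y)e^{-tx/y}$ agree at $x=0$ and have the same integral over $[0,y]$. By Proposition~\ref{prop:logconcave} their difference is first nonnegative and then nonpositive. Hence, for $0<x\leq y$,
\begin{equation}\label{eq:Vbound}
V(y-x)\leq V(y)-V'(y)\int_0^xe^{-tw/y}\D w<V(y)-V'(y)x+\frac{tV'(y)}{2y}x^2.
\end{equation}

Now $v$ is increasing in $t$ and $v\geq t/2-t^2/6$. Thus $v\leq1/4$ forces $t<0.64$, and
\[
4v/t\geq2-2t/3>25/16\geq(1+v)^2.
\]
It follows that the right side of~\eqref{eq:Vbound} is at most
\[
r(x)=V(y)-V'(y)x+\frac{2AV'(y)}{(y+A)^2}x^2.
\]
This polynomial vanishes at $x=y+A$. The difference $q(a+x)-r(x)$ vanishes at $0$ and has a nonnegative derivative there, because $q$ touches $V(u-\cdot)$ from above at $a$. It is also nonnegative at $y+A$, because $u+A\leq b$. Being $x$ times an affine function, it is nonnegative on all of $[0,y+A]$. We conclude that
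\[
q(x)>V(u-x),\qquad a<x\leq u.
\]

So the rest of the support consists of zeros of $q$ in $(u,b]$. There $q\geq0$, so a zero other than $b$ is a double zero. Hence there is only one zero $d$. If $a=0$, then $d=\mu+\sigma^2/\mu$. If $a>0$, then $q'(a)=-V'(y)$, and $d-a$ is the first positive zero of a polynomial $V(y)-V'(y)x+\gamma x^2$. This gives $d-a\leq2V(y)/V'(y)\leq2y$, and so $d\leq2u$.

It remains to prove existence. By~\eqref{eq:transform} and monotonicity of $W$, the value $W(u)$ is continuous under weak convergence within $\cF_b$. For $b<\infty$ this class is compact, so a maximizer exists. By the bound on $d$, the maximum is the same for all large finite $b$. Any $F\in\cF_\infty$ is a weak limit of compactly supported members of $\cF_\infty$: replace its part on $[K,\infty)$ by at most two atoms in $[K,\infty)$ with the same mass and the same first two moments, and let $K\to\infty$. Thus the same maximum is attained for $b=\infty$. The formula follows from~\eqref{eq:W2}.
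\end{proof}

\begin{remark}
The constants $8$ and $2$ do not depend on the safety loading or on the coefficient of variation. Once $b>\max(2u,\mu+\sigma^2/\mu)$, the upper atom is strictly below $b$, in line with the observation of Kaas mentioned above.
\end{remark}

\section{Random walks and ladder heights}\label{sec:ladder}
From now on jumps of both signs are allowed. Let $M$ be the all-time maximum of a random walk started at $0$, whose step $\xi$ satisfies
\begin{equation}\label{eq:mwalk}
\e\xi=-\delta<0,\qquad m=\frac{\e\xi^2}{2\delta}<\infty.
\end{equation}
This agrees with~\eqref{eq:m} if the steps are made at the epochs of a Poisson process. We may assume that $\p(\xi>0)>0$.

Let $R,R_1,R_2,\ldots\geq0$ be independent copies of the absolute value of the first weak descending ladder height. For $y\geq0$ put
\[
U(y)=\e R\sum_{k\geq0}\p(R_1+\cdots+R_k\leq y),\qquad
\Gamma(y)=\int_0^yU(w)\D w,\qquad \ell=\frac{\e R^2}{\e R},
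\]
and let $U(y)=0$ for $y<0$. Wald's identity and Lorden's inequality~\cite{lorden} state that
\begin{equation}\label{eq:lorden}y\leq U(y)\leq y+\ell,\qquad y\geq 0,
\end{equation}
so that $\Gamma(y)\geq y^2/2$. Finally, let $\Pi$ be the restriction of $\p(\xi\in\cdot)/\delta$ to $(0,\infty)$. The next statement is a form of classical ladder height theory.

\begin{prop}\label{prop:ladder}
The maximum $M$ is distributed as $Y_T$, where $T$ is standard exponential and $Y$ is an independent compound Poisson process whose L\'evy measure $\nu$ satisfies
\[
\nu[x,\infty)=\int U(j-x)\,\Pi(\D j),\qquad x>0.
\]
Moreover,
\begin{equation}\label{eq:budget}
\e M=\int\Gamma(j)\,\Pi(\D j)=m-\ell/2.
\end{equation}
\end{prop}
\begin{proof}
We use the following facts from~\cite[Ch.~VIII]{APQ}. The maximum is a geometric sum of strict ascending ladder heights. Their defective law $G_+$ has total mass $1-\pi$, where $\pi=\p(M=0)=\delta/\e R$, and
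\[
G_+[x,\infty)=\sum_{k\geq0}\p(\xi-R_1-\cdots-R_k\geq x).
\]
The first claim follows with $\nu=G_+/\pi$, and integration over $x$ gives the first equality in~\eqref{eq:budget}.

For the second, recall that $M$ has the law of $(M+\xi)^+$ with $\xi$ independent of $M$. Equating second moments gives Kingman's identity $2\delta\,\e M=\e\xi^2-\e I^2$ with $I=(M+\xi)^-$, see~\cite[Sec.~X.2]{APQ}. Each cycle of the reflected walk has mean length $1/\pi$ and ends with a deficit distributed as $R$. Hence $\e I^2=\pi\e R^2=\delta\ell$.
\end{proof}

It will be convenient to write $\nu=\int\nu_j\,\Pi(\D j)$, where $\nu_j$ is the measure on $(0,j]$ with $\nu_j[x,\infty)=U(j-x)$. Its first moment is $\Gamma(j)$.

\section{Deterministic claims against arbitrary increments}\label{sec:exact}
We now compare the walk with the risk process of Proposition~\ref{prop:det}, by expanding in the number of large jumps.

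\begin{theorem}\label{thm:exact}
Let $M$ be the all-time supremum of a L\'evy process $X$ with $\e X_1<0$ and $m=\operatorname{Var}X_1/(2|\e X_1|)\in(0,\infty)$, or of a random walk satisfying~\eqref{eq:mwalk}. If $u>9m$, then
\[
\p(M\geq u)\leq\Psi(m/u)=1-\frac{1-z}{1+z}\,e^z,\qquad z=\frac{\sqrt{u^2+m^2}-u}{m}.
\]
For any prescribed mean and variance, equality holds for a Poisson process with jumps of size $2u/(1+z)$ and a negative drift.
\end{theorem}
\begin{proof}
Equality follows from Proposition~\ref{prop:det} after a linear change of time. For the inequality we first treat a random walk, scaled so that $m=1$. Put
\[
\lambda=\Pi(u,\infty),\qquad d=\frac1\lambda\int_{(u,\infty)}j\,\Pi(\D j),\qquad
s=\int_{(0,u]}\Gamma(j)\,\Pi(\D j),\qquad \omega=s+\ell/2,
\]
with $d=u$ if $\lambda=0$. By~\eqref{eq:budget} and Jensen's inequality,
\begin{equation}\label{eq:lambda}
\lambda d^2/2\leq1-\omega,\qquad\text{and hence}\qquad\lambda\leq2(1-\omega)/u^2.
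\end{equation}

\emph{Small jumps.} Let $Y^0$ be compound Poisson with L\'evy measure $\nu^0=\int_{(0,u]}\nu_j\,\Pi(\D j)$, so that $\e Y^0_1=s$. On the event $\{Y^0_T\geq u\}$ the jumps before $T$ add up to at least $u$. Mecke's formula for sums over Poisson points therefore gives
\[
u\,\p(Y_T^0\geq u)\leq\e\big(Y_T^0;\,Y_T^0\geq u\big)=\e\int x\,1_{\{x\geq u-Z\}}\,\nu^0(\D x),
\]
where $Z$ is $Y^0$ at an independent time with density $te^{-t}$. In particular $\e Z=2s$. For $j\leq u$ we claim that
\[
\int x\,1_{\{x\geq u-Z\}}\,\nu_j(\D x)\leq2\Gamma(j)(Z+\ell)/u.
\]
This is clear if $Z+\ell\geq u/2$. Otherwise, by~\eqref{eq:lorden}, the left side is at most $j(j-u+Z+\ell)^+\leq j^2(Z+\ell)/u$, which proves the claim. Thus
\begin{equation}\label{eq:small}
\p(Y_T^0\geq u)\leq2s(2s+\ell)/u^2=4s\omega/u^2.
\end{equation}

\emph{Large jumps.} Put $D=d+\ell$. By~\eqref{eq:lorden} we have $(\nu-\nu^0)[x,\infty)\leq\lambda(D-x)$ for $0<x\leq u$. The event $\{Y_T\geq u\}$ depends only on the jumps truncated at $u$. So its probability can only increase if the jumps from $\nu-\nu^0$ are replaced by uniform jumps on $[0,D]$ arriving at rate $\lambda D$.

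Let $c=1+\lambda D$, and let $M_1,M_2,\ldots$ be independent copies of $Y^0$ at an exponential time of rate $c$. Exactly $k$ uniform jumps occur before $T$ with probability $(\lambda D)^k/c^{k+1}$, and their sum is below $x\in[0,u]$ with probability $x^k/(k!D^k)$. Hence
\[
\p(M<u)\geq\frac{\p(M_1<u)}c+\sum_{k\geq1}\frac{\lambda^k}{k!\,c^{k+1}}\,\e\big((u-M_1-\cdots-M_{k+1})^+\big)^k.
\]
We insert $((u-x)^+)^k\geq u^k-ku^{k-1}x$ and $\e M_i=s/c$. With $\zeta=\lambda u/c$ the series can be summed:
\[
\p(M\geq u)\leq1-\frac{e^\zeta}c+\frac{\p(M_1\geq u)}c+\frac{s\lambda(2+\zeta)e^\zeta}{c^3}.
\]
Since $1/c\leq1-\zeta$, the last term is at most $2s\lambda$. Also $\p(M_1\geq u)\leq\p(Y_T^0\geq u)$. By~\eqref{eq:lambda} and~\eqref{eq:small}, the last two terms together are at most $4s/u^2$.

The expression $1-e^\zeta/c$ is the ruin probability~\eqref{eq:det} for claims of size $D\geq u$ and $\rho=\lambda D/c$. For that process the parameter $m$ equals
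\[
\lambda D^2/2=\lambda d^2/2+\ell(\lambda d+\lambda\ell/2)\leq1-\omega+\ell/2=1-s,
\]
because $\ell\leq2$ and so $\lambda d+\lambda\ell/2\leq2/u+2/u^2<1/2$. Proposition~\ref{prop:det} now gives
\[
\p(M\geq u)\leq\Psi\big((1-s)/u\big)+4s/u^2.
\]
On $[0,1/9]$ we have $z\leq1/18$ and $\Psi'\geq(1+z)(1-z)^2/2>4/9>4/u$. The right side is therefore at most $\Psi(1/u)$.

\emph{L\'evy processes.} Let $M^{(n)}$ be the supremum of $X$ over the grid $2^{-n}\mathbb N$. The parameter~\eqref{eq:mwalk} of this walk is $m+2^{-n-1}|\e X_1|$, and $M^{(n)}\uparrow M$ almost surely. For $9m<u'<u$ we obtain
\[
\p(M\geq u)\leq\lim_n\p(M^{(n)}>u')\leq\Psi(m/u'),
\]
and we let $u'\uparrow u$.
\end{proof}

\begin{remark}\label{rem:BM}
The condition on $u$ cannot be removed. Brownian motion with drift has $\p(M\geq u)=e^{-u/m}$. At $u=0.9m$ this equals $0.4066$, whereas $\Psi(m/u)=0.4010$.
\end{remark}

\section{On the bound for arbitrary capital}\label{sec:all}
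Since $\Psi(x)\sim x/2$ as $x\downarrow0$, no bound of the form $Km/u$ can hold with $K<1/2$. We show that $K=1/2$ works for all $u$. The proof examines the level at which $u\,\p(M\geq u)$ is largest, because $M$ cannot have much mass just below that level.

\begin{theorem}\label{thm:half}
For the processes of Theorem~\ref{thm:exact} and every $u>0$,
\[
\p(M\geq u)\leq\frac m{2u}.
\]
The constant $1/2$ is best possible.
\end{theorem}
\begin{proof}
By the last step of the previous proof it suffices to treat a random walk with $m=1$. Write $\eta=\e M$, so that $\ell=2(1-\eta)$. The function $w\,\p(M\geq w)$ is upper semicontinuous and tends to $0$ at $0$ and at $\infty$. It therefore attains its maximum $K$ at some $u>0$. Suppose that $K>1/2$, and put
\[
p=\p(M\geq u)=K/u,\qquad \bar p=1-p,\qquad n(x)=\p(u-x\leq M<u),
\]
\[
N(x)=\int_0^xn(w)\D w,\qquad A=N(u)=\e(M;M<u).
\]
Restarting the walk when it first enters $[u,\infty)$ shows that $\e(M;M\geq u)\geq p(u+\eta)$. Hence
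\begin{equation}\label{eq:A}
0\leq A\leq\eta\bar p-K.
\end{equation}
In particular $\eta>1/2$, $\ell<1$, $p<1/2$ and $u>1$. The choice of $u$ and the monotonicity of $n$ give, respectively,
\begin{align}
n(x)&\leq px/(u-x), &&0<x<u,\label{eq:n1}\\
N(x)+(u-x)n(x)&\leq A, &&x>0.\label{eq:n2}
\end{align}

Conditioning $Y_T$ on whether $T$ or a jump comes first yields $p=\int n\,\D\nu=\int J\,\D\Pi$, where
\[
J(j)=\int n\,\D\nu_j=\int_{(0,j]}U(j-x)\,\D n(x).
\]
Since $\eta=\int\Gamma\,\D\Pi$, we reach a contradiction once we show that
\begin{equation}\label{eq:goal}
\eta J(j)<p\,\Gamma(j)\qquad\text{for all }j>0.
\end{equation}

Let $x_*=\inf\{x>0:\eta n(x)\geq px\}$. By~\eqref{eq:n1} we have $x_*\geq u-\eta>0$. If $j<x_*$, then~\eqref{eq:goal} follows by integrating $\eta n(x)<px$ against $\nu_j$, which has the atom $U(0)>0$ at $j$. Let now $j\geq x_*$. By~\eqref{eq:lorden} and~\eqref{eq:n2},
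\[
J(j)\leq N(j)+\ell n(j)\leq A+(j-u+\ell)n(j).
\]
As $\Gamma(j)\geq j^2/2$, it suffices to prove that
\[
\Delta=\eta\big(A+(j-u+\ell)n(j)\big)-pj^2/2<0.
\]

\emph{Case $j\geq u-\ell$.} We use $n(j)\leq\bar p$, the bound~\eqref{eq:A}, and
\[
\eta\bar pj-pj^2/2\leq\eta^2\bar p^2/(2p)<\eta^2\bar p^2u=\eta^2\bar p(u-K).
\]
This gives
\[
\Delta/\eta<\bar p\big(1-\eta K-(1-\eta)(u-1)\big)-K.
\]
The right side is affine in $\eta$, and $K/\bar p\leq\eta\leq1$ by~\eqref{eq:A}. At $\eta=1$ it equals $\bar p(1-K)-K<0$. At $\eta=K/\bar p$ it equals $(\bar p-K)(2-u)-K^2$. This is negative for $u\geq2$. It is also negative for $1<u<2$, because then $0\leq\bar p-K=1-K-K/u<1/4$.

\emph{Case $x_*\leq j<u-\ell$.} Put $\alpha=\eta A/p$. From~\eqref{eq:A} and $1/p<2u$ we get
\begin{equation}\label{eq:alpha}
\alpha<\eta\big(\eta(2u-1)-u\big)=\eta(u-\eta)-u\eta\ell.
\end{equation}
The function $n$ is right-continuous, so $\eta n(x_*)\geq px_*$. Then~\eqref{eq:n2} gives $x_*(u-x_*)\leq\alpha<\eta(u-\eta)$. Together with $x_*\geq u-\eta$, this forces $x_*>x_0$, where $x_0=\max(\eta,u-\eta)$. Thus $\eta n(j)\geq px_0$. Using~\eqref{eq:alpha} and $\eta(u-\eta)=x_0(u-x_0)$, we find
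\[
\frac\Delta p\leq\alpha-(u-\ell-j)x_0-\frac{j^2}2\leq\alpha-(u-\ell)x_0+\frac{x_0^2}2
<\ell x_0-\frac{x_0^2}2-u\eta\ell\leq\ell\Big(\frac\ell2-u\eta\Big).
\]
The last expression is nonpositive, because $\ell<1$ and $u\eta>1/2$. This proves~\eqref{eq:goal}, and hence $K\leq1/2$.
\end{proof}

\begin{remark}
Take $\xi$ to be a service time minus an interarrival time. Then Theorems~\ref{thm:exact} and~\ref{thm:half} bound the tail of the stationary waiting time in any $GI/GI/1$ queue with finite variances, and equally the ruin probability in the Sparre Andersen model. Note that~\eqref{eq:mwalk} involves $\e\xi^2=\operatorname{Var}\xi+\delta^2$. We do not claim these bounds with $\operatorname{Var}\xi$ in its place.
\end{remark}

\section{Numerical illustrations}\label{sec:num}
The table compares the exact worst case of Theorem~\ref{thm:exact} with the bound of Theorem~\ref{thm:half}, with the two earlier bounds, and with the ruin probability of Brownian motion.
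\begin{center}
\begin{tabular}{r|ccccc}
$u/m$ & $\Psi(m/u)$ & $m/(2u)$ & $m/(m+u)$ & $m/u$ & $e^{-u/m}$\\\hline
10 & 0.04873 & 0.05000 & 0.09091 & 0.10000 & $4.5\cdot10^{-5}$\\
20 & 0.02468 & 0.02500 & 0.04762 & 0.05000 & $2.1\cdot10^{-9}$\\
50 & 0.00995 & 0.01000 & 0.01961 & 0.02000 & $1.9\cdot10^{-22}$\\
100 & 0.00499 & 0.00500 & 0.00990 & 0.01000 & $3.7\cdot10^{-44}$
\end{tabular}
\end{center}
Since $\Psi(1/9)>0.05$, Theorem~\ref{thm:exact} gives the exact distribution-free capital requirement for every target ruin probability of $5\%$ or less. For a target of $0.5\%$ it is about $99.75m$, while the earlier bounds ask for at least $199m$.

For $u\leq9m$ the worst case lies between $\max(\Psi(m/u),e^{-u/m})$ and $\min(m/(2u),m/(m+u))$. At $u=m$, for instance, it lies between $0.373$ and $0.5$. Its exact value in this range remains open.

\end{document}
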